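\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\mm}{\mathbf{M}}
\newcommand{\dd}{\mathbf{D}}
\newcommand{\ff}{\mathbf{F}}
\newcommand{\ddc}{\mathrm{dd}^c}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Sharp lower bounds for Calabi type functionals]{A short proof of the sharp lower bounds for Calabi type functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a K\"ahler class on a compact manifold. A theorem of Xia identifies the infimum of the Calabi energy on $\EE^2$ with the largest rate at which the K-energy decreases along a geodesic ray, and with the limit of the Calabi energy along the weak Calabi flow. It has a counterpart for the Ricci--Calabi energy of a Fano manifold.

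We derive all of these statements from one elementary estimate for the function $F(x)/t+d(o,x)^2/2t^2$, where $F$ is a convex function on a Hadamard space. The proof uses no compactness theorem, no weak topology and no variational principle. The same estimate shows that the optimal ray is unique and that the flow stays at sublinear distance from it.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}

Consider a compact connected K\"ahler manifold $(X,\omega)$ of dimension $n$, with space of K\"ahler potentials $\HH$. When $[\omega]=c_1(L)$, Donaldson (\cite{Don05}) showed that each test configuration $(\mathcal{X},\mathcal{L})$ of non-zero norm bounds the Calabi energy from below:
\[
\inf_{\varphi\in\HH}Ca(\varphi)\geq \frac{-\mathrm{DF}(\mathcal{X},\mathcal{L})}{\|(\mathcal{X},\mathcal{L})\|_{L^2}}\,.
\]
He conjectured that these bounds determine the infimum. Xia (\cite{Xia21}) established a metric form of the conjecture, in which $\HH$ gives way to its completion $\EE^2$ and test configurations give way to geodesic rays.

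Xia's theorem is an ingredient in Hisamoto's recent work on the original conjecture (\cite{His26}) and in the work of Li--Wang (\cite{LW26}) and Tian--Zhang (\cite{TZ26}) on K-semistability. Our purpose is to give it a short proof.

\subsection*{Statement of the main result}

Fix any $o\in\HH$. Write $\RR^2$ for the set of constant speed geodesic rays $\ell$ in $(\EE^2,d_2)$ with $\ell_0=o$. The speed of $\ell$ is $\|\ell\|$, and $0$ is the constant ray. The slopes at infinity of the K-energy $M$ and of the Ding functional $D$ are denoted by $\mm$ and $\dd$, and $R$ is the Ricci--Calabi energy. On $\EE^2$, the Calabi energy $Ca$ means the metric slope of $M$. The definitions are those of \cite{Xia21}, and we recall them in Sections~\ref{sec:kahler} and~\ref{sec:metric}.

\begin{theorem}[{\cite[Theorem~1.1]{Xia21}}]\label{thm:main}
Let $(X,\omega)$ be as above.

1. If $\phi_t$ is the weak Calabi flow from any $\phi_0\in\EE^2$ with $M(\phi_0)<\infty$, then
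\[
\inf_{\phi\in\EE^2}Ca(\phi)=\max_{\ell\in\RR^2\setminus\{0\}}\frac{-\mm(\ell)}{\|\ell\|}=\lim_{t\to\infty}Ca(\phi_t)\,.
\]

2. Suppose that $X$ is Fano and $\omega\in c_1(X)$. If $\varphi_t$ is the inverse Monge--Amp\`ere flow from any $\varphi_0\in\HH$, then
\[
\inf_{\varphi\in\HH}R(\varphi)=\max_{\ell\in\RR^2\setminus\{0\}}\frac{-\dd(\ell)}{\|\ell\|}=\lim_{t\to\infty}R(\varphi_t)\,.
\]
\end{theorem}

Here is the idea. Let $F$ be $M$ or $D$, normalized by $F(o)=0$, and let $x_t$ be its flow. Put
\[
Q_t(x)=\frac{F(x)}{t}+\frac{d_2(o,x)^2}{2t^2}\,.
\]
Completing a square shows that $x_t$ almost minimizes $Q_t$ for large $t$. Scaling $x$ towards $o$ and scaling $t$ by the same factor does not increase $Q_t(x)$. So for large $s\leq t$, the point $x_s$ and the rescaled point $x_t$ both almost minimize $Q_s$. As $Q_s$ is strongly convex, their distance is small compared with $s$. The segments from $o$ to $x_t$ therefore form a Cauchy family, and their limit is the maximizer.

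The same estimate gives the following complement.

\begin{corollary}\label{cor:main}
In either part of Theorem~\ref{thm:main}, let $B$ be the common value and let $x_t$ be the flow. If $B>0$, exactly one maximizer $\ell$ has speed $B$, and $d_2(x_t,\ell_t)/t\to0$.
\end{corollary}

Uniqueness is due to Xia (\cite[Corollary~1.2]{Xia21}). Karlsson (\cite{Kar23}) observed that in the unstable case the weak Calabi flow stays at sublinear distance from a ray.

\subsection*{Relations to other results}

Taking a limit of segments that end on the flow is an idea of Darvas--He (\cite{DH17}), used also in \cite{BDL17} and \cite{Xia21}. Xia extracts a subsequential limit in $\EE^1$ by the entropy compactness theorem of \cite{BBEGZ19}. He then needs a comparison of $d_1$-convergence with weak convergence in $\EE^2$, the stability of geodesics in their endpoints and, for Part~2, the monotonicity of $M$ along the flow of $D$. Two further estimates come from the evolution variational inequality. None of these steps is needed below. Part~2 was found independently by Hisamoto (\cite{His23}).

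The closest work, and the simplest earlier proof that we know, is that of K.~Zhang (\cite{Zha26}). He proves the first equality of Part~1 without flows, and does so in $\EE^p$ for every $p\geq1$, while we treat only $p=2$. He locates almost optimal points by Ekeland's principle. His ray is still obtained from entropy compactness, endpoint stability, the lower semicontinuity of $d_p$ under $d_1$-convergence and a diagonal argument.

In \cite[Remark~2.4]{Zha26}, Zhang states, leaving the proof to the reader, that uniform convexity can replace his compactness hypotheses. His uniqueness argument also uses the $d_p$ versions of the two inequalities \eqref{eq:cat}. So the possibility of avoiding compactness is not our observation. Our contribution is the argument through $Q_t$. It dispenses with Ekeland's principle as well, and it yields the ray, the limit along the flow and the Fano case together.

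There are also precedents in metric geometry. Karlsson--Margulis (\cite{KM99}) construct rays as Cauchy limits of segments in uniformly convex spaces, and Caprace--Lytchak (\cite[Proposition~4.2]{CL10}) apply their theorem to gradient flows of Lipschitz convex functions. Hirai--Sakabe (\cite[Theorem~3.1]{HS24}), building on \cite{KLM09}, prove the analogue of Theorem~\ref{thm:main} for smooth convex functions on finite dimensional Hadamard manifolds. Like them, we compare the length of the flow with the energy it dissipates. Finally, $tQ_t$ is the classical Moreau--Yosida functional. For the K-energy it was introduced by Streets (\cite{Str14}), and it is used with large $t$ in \cite{His26} and \cite{LW26} to prove that $\inf_{\HH}Ca=\inf_{\EE^2}Ca$. We neither use nor reprove that identity.

\section{Preliminaries on K\"ahler geometry and Mabuchi geometry}\label{sec:kahler}

This section and the next list the standard results that we quote. None of them is taken from \cite{Xia21} or \cite{Zha26}.

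\subsection{Finite energy class}

Put $\ddc=\frac{\mathrm{i}}{2\pi}\partial\bar\partial$, $\omega_\varphi=\omega+\ddc\varphi$ and $V=\int_X\omega^n$. The space $\HH=\{\varphi\in C^\infty(X,\mathbb{R}):\omega_\varphi>0\}$ carries the Riemannian metric
\[
\|f\|_\varphi^2=\frac1V\int_Xf^2\,\omega_\varphi^n\,,
\]
whose path length distance is $d_2$. The class $\EE^2$ consists of the $\omega$-psh functions $\varphi$ of full Monge--Amp\`ere mass with $\int_X\varphi^2\,\omega_\varphi^n<\infty$.

\begin{theorem}\label{thm:space}
1. \textup{(\cite{Dar17})} The completion of $(\HH,d_2)$ is $(\EE^2,d_2)$. It is a CAT(0) space, and its geodesics are the finite energy geodesics.

2. \textup{(\cite{Chen00}, \cite{CTW17})} The geodesic $(u_t)_{t\in[0,1]}$ from $\varphi\in\HH$ to $\psi\in\HH$ is $C^{1,1}$ on $X\times[0,1]$, and $d_2(\varphi,\psi)=\|\dot u_0\|_\varphi$.
\end{theorem}

\subsection{Functionals}

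Up to additive constants, the Monge--Amp\`ere energy $E$ and the K-energy $M$ are determined on $\HH$ by
\[
\delta E(\varphi)=V^{-1}\omega_\varphi^n\,,\qquad \delta M(\varphi)=V^{-1}(\bar S-S(\varphi))\,\omega_\varphi^n\,,
\]
where $S$ is the scalar curvature and $\bar S$ is its mean. We use their usual extensions to $\EE^2$, on which $M$ may take the value $+\infty$. Since $E$ is concave along affine segments,
\begin{equation}\label{eq:E}
E(u)-E(\varphi)\leq\frac1V\int_X(u-\varphi)\,\omega_\varphi^n\,,\qquad\varphi\in\HH\,,\ u\in\EE^2\,.
\end{equation}

In the Fano case, the Ricci potential of $\varphi\in\HH$ is defined by $\Ric\omega_\varphi-\omega_\varphi=\ddc\rho_\varphi$ and $\int_Xe^{\rho_\varphi}\omega_\varphi^n=V$. If $\rho$ is the Ricci potential of $\omega$, then
\begin{equation}\label{eq:rho}
\frac1Ve^{\rho_\varphi}\omega_\varphi^n=\frac{e^{\rho-\varphi}\omega^n}{\int_Xe^{\rho-\varphi}\omega^n}\,.
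\end{equation}
The Ding functional on $\EE^2$ and the Ricci--Calabi energy on $\HH$ are
\[
D(\varphi)=-E(\varphi)-\log\int_Xe^{\rho-\varphi}\omega^n\,,\qquad R(\varphi)=\|e^{\rho_\varphi}-1\|_\varphi\,.
\]
Neither $M$ nor $D$ changes when a constant is added to $\varphi$.

\begin{theorem}\label{thm:convex}
1. \textup{(\cite{BB17}, \cite[Theorem~4.7]{BDL17})} On $(\EE^2,d_2)$, the functional $M$ is lower semicontinuous and convex along geodesics.

2. \textup{(\cite{Ber15}, \cite[Chapter~4]{Dar19})} In the Fano case, $D$ is finite, continuous and convex along geodesics on $(\EE^2,d_2)$.
\end{theorem}

\section{Preliminaries on metric geometry and gradient flows}\label{sec:metric}

\subsection{Metric geometry}

Let $(Y,d)$ be a Hadamard space, that is, a complete CAT(0) space, with a base point $o$. We write $|x|=d(o,x)$. For $\lambda\in[0,1]$, we write $\lambda x$ for the point of the segment from $o$ to $x$ with $|\lambda x|=\lambda|x|$. Thus $\lambda(\mu x)=(\lambda\mu)x$. If $m$ is the midpoint of $x$ and $y$, comparison of the triangle $oxy$ with a Euclidean triangle gives
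\begin{equation}\label{eq:cat}
|m|^2\leq\frac{|x|^2+|y|^2}{2}-\frac{d(x,y)^2}{4}\,,\qquad d(\lambda x,\lambda y)\leq\lambda\,d(x,y)\,.
\end{equation}
A \emph{ray} is a map $\ell:[0,\infty)\to Y$ with $\ell_0=o$ and $d(\ell_s,\ell_t)=\|\ell\|\,|s-t|$ for some constant $\|\ell\|\geq0$.

\subsection{Moment-weight inequality}

From now on $F:Y\to(-\infty,\infty]$ is convex and lower semicontinuous, with $F(o)=0$. By convexity, the limit $\ff(\ell)=\lim_{t\to\infty}F(\ell_t)/t$ exists in $(-\infty,\infty]$ for each ray. The \emph{slope} of $F$ at a point $y$ with $F(y)<\infty$ is
\[
|\partial F|(y)=\varlimsup_{z\to y}\frac{(F(y)-F(z))_+}{d(y,z)}=\sup_{z\neq y}\frac{(F(y)-F(z))_+}{d(y,z)}\,.
\]
The two expressions agree because the quotient does not decrease as $z$ moves towards $y$ along a segment. Where $F=\infty$, the slope is $\infty$. Put
\[
B=\inf_Y|\partial F|\,.
\]

Suppose that $B<c<\infty$, and choose $y$ with $|\partial F|(y)\leq c$. Then $F(x)\geq F(y)-c\,d(x,y)$ for all $x$. So there is a constant $C$, depending on $c$, with
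\begin{equation}\label{eq:lower}
F(x)\geq-c|x|-C\,,\qquad x\in Y\,.
\end{equation}
Restricting to a ray and letting $c$ decrease to $B$, we obtain the moment-weight inequality
\begin{equation}\label{eq:mw}
-\ff(\ell)\leq B\|\ell\|\,.
\end{equation}

\subsection{Weak Calabi flow}\label{subsec:calabi}

We use only the following properties of the two flows.

\begin{definition}
Let $g:[1,\infty)\to[0,\infty)$ be non-increasing. A curve $(x_t)_{t\geq1}$ in $\{F<\infty\}$ is a \emph{descent curve of rate $g$} if, for all $t\geq1$,
\begin{equation}\label{eq:descent}
|\partial F|(x_t)\leq g(t)\,,\qquad d(x_1,x_t)\leq\int_1^tg\,,\qquad F(x_1)-F(x_t)=\int_1^tg^2\,.
\end{equation}
\end{definition}

Mayer (\cite{May98}) constructed the weak gradient flow $x_t$ of $F$ from any $x_0$ with $F(x_0)<\infty$. Its basic properties are as follows (\cite[Theorem~2.4.15]{AGS08}, \cite[Section~5.1]{Bac14}). On $(0,\infty)$, both $x_t$ and $F(x_t)$ are locally Lipschitz, and $g(t)=|\partial F|(x_t)$ is finite and non-increasing. For almost every $t$, the metric speed of $x_t$ is $g(t)$ and the derivative of $F(x_t)$ is $-g(t)^2$. Integrating gives \eqref{eq:descent}.

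The weak Calabi flow $\phi_t$ is this flow for $M$ on $\EE^2$ (\cite{Str14}, \cite{BDL17}), and $Ca=|\partial M|$ by definition. Hence $\phi_t$ is a descent curve of rate $Ca(\phi_t)$. On $\HH$ one has $Ca(\varphi)=\|S(\varphi)-\bar S\|_\varphi$ (\cite[Section~3.4]{Xia21}); this explains the name but is not used in the proof.

\subsection{Inverse Monge--Amp\`ere flow}\label{subsec:ima}

In the Fano case we need the usual tangent line inequality for $D$.

\begin{lemma}\label{lma:ding}
For $\varphi\in\HH$, we have $|\partial D|(\varphi)\leq R(\varphi)$.
\end{lemma}

\begin{proof}
Let $(u_t)_{t\in[0,1]}$ be the geodesic from $\varphi$ to $\psi\in\HH$. By Theorem~\ref{thm:space}, $(u_t-\varphi)/t\to\dot u_0$ uniformly as $t\to0$. Convexity of $D$, together with \eqref{eq:E} and \eqref{eq:rho}, gives
\[
D(\psi)-D(\varphi)\geq\lim_{t\to0+}\frac{D(u_t)-D(\varphi)}{t}\geq\frac1V\int_X\dot u_0\,(e^{\rho_\varphi}-1)\,\omega_\varphi^n\,.
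\]
By Cauchy--Schwarz, $D(\psi)-D(\varphi)\geq-R(\varphi)\,d_2(\varphi,\psi)$. This extends to all $\psi\in\EE^2$, since $\HH$ is dense and $D$ is continuous.
\end{proof}

The inverse Monge--Amp\`ere flow is the equation $\partial_t\varphi_t=1-e^{\rho_{\varphi_t}}$. For every $\varphi_0\in\HH$ it has a smooth solution in $\HH$ for all $t\geq0$, along which $R$ is non-increasing (\cite[Theorem~1.3, Corollary~2.5]{CHT22}). By the equation and \eqref{eq:rho},
\[
\|\partial_t\varphi_t\|_{\varphi_t}=R(\varphi_t)\,,\qquad\frac{\mathrm{d}}{\mathrm{d}t}D(\varphi_t)=-R(\varphi_t)^2\,.
\]
In view of Lemma~\ref{lma:ding}, $\varphi_t$ is a descent curve of rate $R(\varphi_t)$ for $D$.

\section{Proof of the main theorem}

For $t>0$, define
\[
Q_t(x)=\frac{F(x)}{t}+\frac{|x|^2}{2t^2}\,,\qquad q(t)=\inf_YQ_t\,.
\]

\subsection{The linear model}

If $F(x)=\langle\xi,x\rangle$ on a Euclidean space, then $B=|\xi|$ and
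\[
Q_t(x)=\frac12\left|\frac xt+\xi\right|^2-\frac{B^2}{2}\,.
\]
So $Q_t(x_t)\to-B^2/2$ exactly when the mean velocity $x_t/t$ converges to the optimal velocity $-\xi$. In general no candidate for $\xi$ is available, and we compare two mean velocities with each other instead.

\subsection{An abstract version}

\begin{lemma}\label{lma:key}
For $x,y\in Y$ and $0<a\leq s\leq t$,
\begin{gather}
Q_s\left(\tfrac sty\right)\leq Q_t(y)\,,\label{eq:scale}\\
d\left(\tfrac asx,\tfrac aty\right)^2\leq4a^2\bigl(Q_s(x)+Q_t(y)-2q(s)\bigr)\,.\label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
Put $z=\frac sty$. Then $|z|/s=|y|/t$, and $F(z)/s\leq F(y)/t$ because $F$ is convex and $F(o)=0$. This proves \eqref{eq:scale}. Let $m$ be the midpoint of $x$ and $z$. By convexity of $F$ and the first inequality in \eqref{eq:cat},
\[
q(s)\leq Q_s(m)\leq\frac{Q_s(x)+Q_s(z)}{2}-\frac{d(x,z)^2}{8s^2}\,.
\]
The second inequality in \eqref{eq:cat} gives $d(\frac asx,\frac aty)\leq\frac as\,d(x,z)$. Combining these two estimates with \eqref{eq:scale} proves \eqref{eq:key}.
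\end{proof}

\begin{theorem}\label{thm:abstract}
Let $B\leq b<\infty$, and let $(x_t)_{t\geq1}$ be points of $Y$ with
\begin{equation}\label{eq:hyp}
\varlimsup_{t\to\infty}Q_t(x_t)\leq-\frac{b^2}{2}\,.
\end{equation}
Then $b=B$. Moreover, $\ell_a=\lim_{t\to\infty}\frac atx_t$ exists for every $a\geq0$, and $\ell$ is a ray with
\[
\|\ell\|=B\,,\qquad\ff(\ell)=-B^2\,.
\]
\end{theorem}

\begin{proof}
For $c>B$, the bound \eqref{eq:lower} gives
\[
Q_t(x)\geq\frac12\left(\frac{|x|}{t}-c\right)^2-\frac{c^2}{2}-\frac Ct\,.
\]
Hence $\varliminf_{t\to\infty}q(t)\geq-B^2/2$. Since $q(t)\leq Q_t(x_t)$ and $b\geq B$, comparison with \eqref{eq:hyp} shows that $b=B$ and
\begin{equation}\label{eq:limits}
\lim_{t\to\infty}q(t)=\lim_{t\to\infty}Q_t(x_t)=-\frac{B^2}{2}\,.
\end{equation}

Fix $a>0$, and take $x=x_s$, $y=x_t$ in \eqref{eq:key}. By \eqref{eq:limits}, the right-hand side tends to $0$ as $s,t\to\infty$. As $Y$ is complete, $\ell_a$ exists. Passing to the limit in
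\[
d\left(\tfrac atx_t,\tfrac{a'}tx_t\right)=|a-a'|\,\left|\tfrac1tx_t\right|
\]
shows that $\ell$ is a ray.

By lower semicontinuity, \eqref{eq:scale} and \eqref{eq:limits},
\[
\frac{F(\ell_a)}{a}+\frac{\|\ell\|^2}{2}=Q_a(\ell_a)\leq\varliminf_{t\to\infty}Q_a\left(\tfrac atx_t\right)\leq-\frac{B^2}{2}\,.
\]
Letting $a\to\infty$ and using \eqref{eq:mw}, we arrive at
\[
\frac{B^2+\|\ell\|^2}{2}\leq-\ff(\ell)\leq B\|\ell\|\,.
\]
Thus $(B-\|\ell\|)^2\leq0$. So $\|\ell\|=B$ and $\ff(\ell)=-B^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

Take $Y=\EE^2$, with $F=M-M(o)$ in Part~1 and $F=D-D(o)$ in Part~2. Theorems~\ref{thm:space} and~\ref{thm:convex} place us in the setting above, and the set of rays is $\RR^2$. By Sections~\ref{subsec:calabi} and~\ref{subsec:ima}, the flow $x_t$ is a descent curve, of rate $g(t)=Ca(\phi_t)$ or $g(t)=R(\varphi_t)$ respectively.

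Let $b=\lim_{t\to\infty}g(t)$. The three conditions in \eqref{eq:descent} give, in turn,
\[
B\leq b\,,\qquad\varlimsup_{t\to\infty}\frac{|x_t|}{t}\leq b\,,\qquad\lim_{t\to\infty}\frac{F(x_t)}{t}=-b^2\,.
\]
Thus \eqref{eq:hyp} holds, and $b=B$ by Theorem~\ref{thm:abstract}. In Part~1, $B=\inf_{\EE^2}Ca$ by definition. In Part~2, Lemma~\ref{lma:ding} gives $B\leq\inf_{\HH}R\leq b$, so $B=\inf_{\HH}R$.

By \eqref{eq:mw}, every non-constant ray satisfies $-\ff(\ell)/\|\ell\|\leq B$. If $B>0$, the ray of Theorem~\ref{thm:abstract} attains this bound. If $B=0$, the ray of potentials $\ell_t=o+t$ attains it, since it has speed $1$ and $F$ vanishes along it. \qed

\subsection{Uniqueness of the maximizer}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\ell'$ be any maximizer of speed $B$. Then $\ff(\ell')=-B^2$, so $Q_t(\ell'_t)\to-B^2/2$. For $0<a\leq t$, the estimate \eqref{eq:key} with $s=t$ reads
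\[
\frac{1}{a^2}\,d_2\left(\tfrac atx_t,\ell'_a\right)^2\leq4\bigl(Q_t(x_t)+Q_t(\ell'_t)-2q(t)\bigr)\,.
\]
The right-hand side tends to $0$ by \eqref{eq:limits}. Keeping $a$ fixed shows that $\ell'$ is the ray of Theorem~\ref{thm:abstract}. Taking $a=t$ shows that $d_2(x_t,\ell'_t)/t\to0$.
\end{proof}

\section{Further remarks}

We used the flows because Theorem~\ref{thm:main} makes assertions about them. For the first equality of Part~1 they can be omitted: the minimizers of $Q_t$ also satisfy \eqref{eq:hyp}. The verification consists of standard resolvent estimates (compare \cite[Section~3.1]{AGS08} and \cite[Lemma~3.1]{His26}).

By lower semicontinuity, $F\geq-1$ on some ball $\{|x|\leq\delta\}$. By convexity, $F(x)\geq-1-|x|/\delta$ on $Y$, so $q(t)$ is finite. By \eqref{eq:key} with $a=s=t$, a minimizing sequence for $Q_t$ is Cauchy, and hence converges to a minimizer $p$. Put $v=|p|/t$. For every $z\in Y$,
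\[
F(p)-F(z)\leq\frac{|z|^2-|p|^2}{2t}\leq\frac{|z|+|p|}{2t}\,d(p,z)\,.
\]
Letting $z\to p$ gives $B\leq|\partial F|(p)\leq v$. For $z=\lambda p$, the first inequality and convexity give $(1-\lambda)F(p)\leq(\lambda^2-1)tv^2/2$. Dividing by $1-\lambda$ and letting $\lambda\to1$, we get $F(p)\leq-tv^2$. Therefore
\[
Q_t(p)\leq-\frac{v^2}{2}\leq-\frac{B^2}{2}\,.
\]
So Theorem~\ref{thm:abstract} applies to these minimizers with $b=B$, and the last paragraph of Section~\ref{subsec:proof} gives the equality. This version rests only on Part~1 of Theorem~\ref{thm:space} and Part~1 of Theorem~\ref{thm:convex}.

\end{document}
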